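\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\hX}{\widehat{X}}

\title{Cylinders in intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

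\begin{abstract}
We prove that every smooth complete intersection of $r\geqslant 3$ quadrics of dimension at least $\frac12r(r+1)-1$ contains a cylinder. If the dimension is at least $r^2-1$, then the affine cone over it is flexible.
\end{abstract}

\maketitle

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

\section{Introduction}

\subsection{Cylinders}

A non-empty open subset of a projective variety is called a cylinder if it is the product of $\mathbb{A}^1$ with an affine variety. A basic problem, surveyed in \cite{CPPZ}, is to decide which smooth Fano varieties of Picard rank one contain cylinders. We consider this problem for complete intersections.

Let $X$ be a smooth complete intersection of dimension $n\geqslant 3$ in a projective space, and let $\hX$ be the affine cone over it. By the Grothendieck--Lefschetz theorem, the hyperplane class generates $\mathrm{Pic}(X)$ and the ring $\Bbbk[\hX]$ is factorial. Cylinders in $X$ are detected on the cone.

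\begin{theorem}[\cite{KPZ11,KPZ13}]\label{theorem:KPZ}
The variety $X$ contains a cylinder if and only if $\hX$ admits a non-trivial $\Ga$-action.
\end{theorem}

As usual, we identify $\Ga$-actions on an affine variety with locally nilpotent derivations of its coordinate ring. It is enough to find such a derivation on an open subset.

\begin{remark}\label{remark:extension}
Let $U\subset\hX$ be a non-empty affine open subset, and let $\delta$ be a locally nilpotent derivation of $\Bbbk[U]$. By factoriality, $U=\{h\ne0\}$ for some $h\in\Bbbk[\hX]$. Since $h$ is a unit on $U$, we have $\delta(h)=0$. Hence, for $m\gg0$, the derivation $h^m\delta$ preserves $\Bbbk[\hX]$ and is locally nilpotent. On $U$ it has the same orbits as $\delta$.
\end{remark}

\subsection{Flexible cones}

Once the cone has one $\Ga$-action, one may ask whether it has many. Let $\SAut(\hX)$ be the group of automorphisms generated by all $\Ga$-actions on $\hX$.

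\begin{definition}[\cite{AFKKZ}]
A smooth point of $\hX$ is flexible if its tangent space is spanned by tangent vectors to orbits of $\Ga$-actions. The cone $\hX$ is flexible if all its smooth points are flexible. It is generically flexible if it has a flexible point.
\end{definition}

\begin{theorem}[{\cite[Sections~1 and~2]{AFKKZ}}]\label{theorem:AFKKZ}
The orbits of $\SAut(\hX)$ are irreducible and locally closed. A smooth point is flexible if and only if its orbit is open. On an open orbit, the group $\SAut(\hX)$ acts $m$-transitively for every $m$.
\end{theorem}

The cone over a smooth quadric is flexible because of the action of the orthogonal group. Cylinders in intersections of two quadrics were obtained by projection from a line, in \cite{KPZ11} for threefolds and in \cite{PZ16} for fourfolds. A.~Perepechko proved that the cone over a smooth intersection of two quadrics in $\mathbb{P}^4$ is flexible (\cite{Pe13}). K.~Shakhmatov and H.~L.~Truong have recently extended this to all dimensions.

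\begin{theorem}[{\cite[Theorem~6.3]{ST}}]\label{theorem:ST}
The affine cone over a smooth complete intersection of two quadrics of dimension at least $3$ is flexible.
\end{theorem}

Intersections of three quadrics are the Mukai varieties of genus $5$. For Mukai fourfolds, flexibility of the cone is known in genus $10$ (\cite{PZ20}) and for general members in genera $7$, $8$, $9$ (\cite{HT}), and some fourfolds of genus $6$ contain cylinders (\cite{HHT}). For quasi-smooth weighted complete intersections, see \cite{DKKW}. To our knowledge, the following question has been open for every $r\geqslant3$.

\begin{question}\label{question}
Does a smooth complete intersection of $r$ quadrics contain a cylinder when its dimension is large compared with $r$? Is the cone over it flexible?
\end{question}

We show that both answers are positive, with explicit bounds.

\section{Main Results}

\subsection{Isotropic subspaces}\label{subsection:isotropic}

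Fix $r\geqslant3$. Let $V$ and $W$ be vector spaces of dimensions $n+r+1$ and $r$, and let $\mathcal{Q}$ be the space of quadratic maps $q\colon V\to W$. For $q\in\mathcal{Q}$ put
$$
b(x,y)=q(x+y)-q(x)-q(y),\qquad x^\perp=\ker b(x,\cdot),\qquad \hX=q^{-1}(0).
$$
We call $q$ nonsingular if $b(x,\cdot)\colon V\to W$ is surjective for every non-zero $x\in\hX$. This means that $q$ defines a smooth complete intersection $X\subset\mathbb{P}(V)$ of dimension $n$. In this case $x^\perp$ is the tangent space to $\hX$ at $x$. The word ``general'' refers to a dense Zariski open subset of the relevant parameter space.

\begin{definition}
A subspace $\Pi\subset V$ is isotropic if $q$ vanishes on it. For such a subspace we define a linear map
$$
L_\Pi\colon V/\Pi\to\Hom(\Pi,W),\qquad L_\Pi(x)e=b(x,e).
$$
If $\dim\Pi=r$, we put $D_\Pi=\det L_\Pi$. This is a form of degree $r$, defined up to a scalar.
\end{definition}

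Choose a splitting $V=\Pi\oplus E$. Then
\begin{equation}\label{equation:split}
q(e+y)=L(y)e+Q(y)\qquad (e\in\Pi,\ y\in E),
\end{equation}
where $L=L_\Pi$ and $Q=q|_E$. Conversely, every linear map $L\colon E\to\Hom(\Pi,W)$ and every quadratic map $Q\colon E\to W$ define a map $q$ for which $\Pi$ is isotropic.

We will use the following standard fact twice.

\begin{remark}\label{remark:rank}
Suppose that a family of linear maps over a smooth variety attains its maximal rank at a member $M$. Then every first derivative of the family at $M$ sends $\ker M$ into $\operatorname{im}M$.
\end{remark}

\begin{lemma}\label{lemma:projection}
Let $q$ be nonsingular, and let $\Pi$ be an isotropic subspace of dimension $r$. Then $D_\Pi\ne0$, and the projection $V\to V/\Pi$ induces an isomorphism
$$
U_\Pi:=\{x\in\hX\mid D_\Pi(x)\ne0\}\ \cong\ \{y\in V/\Pi\mid D_\Pi(y)\ne0\}.
$$
\end{lemma}

\begin{proof}
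Choose $y$ such that $L_\Pi(y)$ has maximal rank, and suppose that its kernel contains a vector $e\ne0$. By Remark~\ref{remark:rank}, its image contains $b(V,e)=W$, which is absurd. Thus $D_\Pi\ne0$. By \eqref{equation:split}, the inverse of the projection is $y\mapsto y-L(y)^{-1}Q(y)$.
\end{proof}

This is the classical proof that $X$ is rational if it contains a linear space $\mathbb{P}^{r-1}$. The first assertion is a basic property of $1$-generic matrices (\cite{Ei88}).

Let $\mathcal{I}_s\subset\mathcal{Q}\times\Gr(s,V)$ consist of the pairs $(q,\Pi)$ such that $\Pi$ is isotropic. It is a vector bundle over $\Gr(s,V)$, and it is proper over $\mathcal{Q}$. For $(q,\Pi)\in\mathcal{I}_s$ consider the linear map
\begin{equation}\label{equation:tau}
\tau_\Pi\colon\Hom(\Pi,V/\Pi)\to\Sym^2\Pi^*\otimes W,\qquad \tau_\Pi(\phi)(e)=L_\Pi(\phi(e))e.
\end{equation}
It is the derivative of the equations $q|_\Pi=0$ with respect to $\Pi$. If it is surjective, then $\mathcal{I}_s\to\mathcal{Q}$ is smooth at $(q,\Pi)$ and the tangent space to the fiber is $\ker\tau_\Pi$. Note also that
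$$
\dim\mathcal{I}_r-\dim\mathcal{Q}=r\Big(n+1-\tfrac12r(r+1)\Big).
$$

\subsection{Main Theorems}

In the following statements $X$ is a smooth complete intersection of $r\geqslant3$ quadrics, and $n$ is its dimension.

\begin{theorem}\label{theorem:cylinder}
Suppose that $n\geqslant\frac12r(r+1)-1$.
\begin{enumerate}
\item The variety $X$ contains a cylinder.
\item If $X$ is general, then $\hX$ is generically flexible.
\end{enumerate}
\end{theorem}

This is exactly the range in which a general $X$ contains a $\mathbb{P}^{r-1}$. For $r=2$ the set $U_\Pi$ is the complement of a quadric, and it carries linear $\Ga$-actions. For larger $r$ it is the complement of a determinantal hypersurface of degree $r$, and the actions that we construct are in general not linear. They come from a fibration of $U_\Pi$ into affine quadrics. Theorem~\ref{theorem:cylinder} is proved in Subsection~\ref{subsection:proof-cylinder}.

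\begin{theorem}\label{theorem:flexible}
The following hold.
\begin{enumerate}
\item If $n\geqslant r^2-1$, then $\hX$ is flexible.
\item If $n\geqslant\frac12r(r+7)$ and $X$ is general, then $\hX$ is flexible.
\item If $n\geqslant\frac12r(r+3)$, then $\hX$ is generically flexible.
\end{enumerate}
\end{theorem}

For $r=2$ the bound in (1) becomes that of Theorem~\ref{theorem:ST}. We prove Theorem~\ref{theorem:flexible} in Subsection~\ref{subsection:proof-flexible}. Its proof also gives large cylinders through every point.

\begin{corollary}\label{corollary:cells}
If $n\geqslant r^2-1$, then $X$ is covered by open subsets isomorphic to $\mathbb{A}^{n-r+1}\times\mathbb{G}_m^{r-1}$.
\end{corollary}

Special intersections contain cylinders in much smaller dimensions.

\begin{theorem}\label{theorem:special}
\begin{enumerate}
\item For all $r\geqslant3$ and $n\geqslant2r-2$, some smooth $n$-dimensional complete intersection of $r$ quadrics contains a cylinder.
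\item Every smooth complete intersection of three quadrics in $\mathbb{P}^7$ that contains a plane contains a cylinder.
\end{enumerate}
\end{theorem}

Parts (1) and (2) follow from Examples~\ref{example:Hankel} and~\ref{example:fourfold}, respectively.

We do not prove that any of these bounds is optimal. For $r=3$ the existence of cylinders is left undecided only for fourfolds without planes. Indeed, Theorem~\ref{theorem:cylinder} applies when $n\geqslant5$, and $X$ is not uniruled when $n\leqslant2$. The threefolds are irrational (\cite{Be77}), whereas a Fano threefold with a cylinder is rational.

\section{Special intersections of small dimension}

\subsection{Examples}

Suppose that $n\geqslant3$, that $q$ is nonsingular, and that $\Pi$ is an isotropic subspace of dimension $r$. If a non-zero locally nilpotent derivation of $\Bbbk[V/\Pi]$ kills $D_\Pi$, then $X$ contains a cylinder. This follows from Lemma~\ref{lemma:projection}, Remark~\ref{remark:extension}, and Theorem~\ref{theorem:KPZ}.

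\begin{example}\label{example:Hankel}
Let $n\geqslant2r-2$, and let $y_0,\ldots,y_n$ be coordinates on $E$. Define $q$ by \eqref{equation:split}, where $Q$ is general and
$$
L(y)=(y_{i+j})_{0\leqslant i,j\leqslant r-1}.
$$
For non-zero $\lambda,e\in\Bbbk^r$, the coefficients of the linear form $\lambda^TL(y)e$ are those of the non-zero polynomial $(\sum\lambda_it^i)(\sum e_jt^j)$. Hence $b(e,\cdot)$ is surjective for every non-zero $e\in\Pi$. On the set $y\ne0$, the map $(Q,e,y)\mapsto L(y)e+Q(y)$ is a submersion. By generic smoothness, $q$ is therefore nonsingular.

The determinant of $L$ is the catalecticant, a classical invariant of binary forms. Explicitly, put
$$
\delta=\sum_{m=1}^nmy_{m-1}\frac{\partial}{\partial y_m}.
$$
Then $\delta(L)=JL+LJ^T$, where the only non-zero entries of $J$ are $J_{i,i-1}=i$. Since $\operatorname{tr}J=0$, we get $\delta(\det L)=0$. Thus $X$ contains a cylinder.
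\end{example}

\begin{example}\label{example:fourfold}
Let $r=3$ and $n=4$, and suppose that $X$ contains a plane $\mathbb{P}(\Pi)$. Matrices of rank at most one have codimension $4$ in $\Mat_3$, and $\dim V/\Pi=5$. So $L_\Pi(v)$ has rank at most one for some $v\ne0$. In coordinates with $v=(1,0,0,0,0)$ we have
$$
D_\Pi=y_0\,g(y_1,\ldots,y_4)+c(y_1,\ldots,y_4),
$$
where $g$ is a quadratic form. If $g=0$, then $\partial/\partial y_0$ kills $D_\Pi$. Otherwise, choose a non-zero locally nilpotent derivation $\delta$ of $\Bbbk[y_1,\ldots,y_4]$ that kills $g$. One can take a nilpotent element of the orthogonal Lie algebra if $g$ is non-degenerate, and a directional derivative if it is degenerate. Then $g\delta-\delta(c)\,\partial/\partial y_0$ is non-zero, locally nilpotent, and kills $D_\Pi$. Thus $X$ contains a cylinder.
\end{example}

\section{Cylinders in intersections of large dimension}

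\subsection{Basic cylinders}

We begin with affine quadrics over a field that need not be algebraically closed.

\begin{lemma}\label{lemma:quadric}
Let $K$ be a field of characteristic zero, and let $\Lambda$ be an affine space over $K$ of dimension at least $3$. Let $A\colon\Lambda\to\Mat_2$ be an affine-linear map, and put $\varphi=\det A$. Suppose that the scheme $\Phi=\{\varphi=1\}$ is integral.
\begin{enumerate}
\item The ring $K[\Phi]$ has a non-zero locally nilpotent $K$-derivation.
\item If the quadratic part $\varphi_2$ of $\varphi$ has rank at least $3$, then such derivations span the $K(\Phi)$-vector space of all $K$-derivations of $K(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ be the linear part of $A$, so that $\varphi_2=\det A'$. Let $\beta$ be the polar form of $\varphi_2$. For directions $u$, $v$ in $\Lambda$ we have $\partial_u\partial_v\varphi=\beta(u,v)$. The derivation
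$$
\delta_{u\wedge v}=(\partial_u\varphi)\,\partial_v-(\partial_v\varphi)\,\partial_u
$$
kills $\varphi$ and depends linearly on $u\wedge v$.

Call $u\wedge v$ admissible if $\beta(u,u)=\beta(u,v)=0$. In this case $\delta_{u\wedge v}$ is locally nilpotent. Indeed, we may assume that $\partial_u=\partial/\partial t_1$ and $\partial_v=\partial/\partial t_2$ in some affine coordinates. Then $\partial_u\varphi$ involves neither $t_1$ nor $t_2$, and $\partial_v\varphi$ does not involve $t_1$. So the derivation is triangular.

Since $\dim\Lambda\geqslant3$, there is a direction $u\ne0$ such that the first column of $A'(u)$ is zero. Then $\beta(u,u)=0$. There is also a direction $v\notin Ku$ with $\beta(u,v)=0$. If $\partial_u\varphi\ne0$ in $K[\Phi]$, then $\delta_{u\wedge v}$ is non-zero on $K[\Phi]$. If $\partial_u\varphi=0$ in $K[\Phi]$, then $\partial_u$ itself descends to a non-zero derivation of $K[\Phi]$. This proves (1).

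Suppose that $\varphi_2$ has rank at least $3$. Then the image of $A'$ has dimension $3$ or $4$, and the determinant is non-degenerate on it. This image contains a non-zero matrix with zero first column. Hence there are isotropic directions $e$, $f$ with $\beta(e,f)=1$. Let $C$ be their orthogonal complement. For $c,c'\in C$ the bivectors
$$
e\wedge c,\qquad f\wedge c,\qquad \big(e+c-\varphi_2(c)f\big)\wedge\big(c'-\beta(c,c')f\big)
$$
are admissible. Modulo those of the first two kinds, the last one equals $c\wedge c'-\beta(c,c')\,e\wedge f$. Taking $c=c'$ with $\varphi_2(c)\ne0$, we see that $e\wedge f$ lies in the span of the admissible bivectors. Then so does every $c\wedge c'$, and hence every bivector. The derivations $\delta_{u\wedge v}$ span $\ker d\varphi$ wherever $d\varphi\ne0$, in particular at the generic point of $\Phi$. This proves (2).
\end{proof}

We now pass to complements of determinantal hypersurfaces.

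\begin{proposition}\label{proposition:determinant}
Let $E$ be a vector space with $\dim E\geqslant\frac12r(r+1)$. Let $L\colon E\to\Mat_r$ be a linear map such that $D=\det L$ is non-zero, and put $Y=\{D\ne0\}\subset E$. Let $\mathcal{D}$ be the $\Bbbk(Y)$-span of the locally nilpotent derivations of all non-empty affine open subsets of $Y$.
\begin{enumerate}
\item The space $\mathcal{D}$ is non-zero.
\item If $\dim E\leqslant r^2$ and $L$ is general, then $\mathcal{D}$ contains every $\Bbbk$-derivation of $\Bbbk(Y)$ that kills $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak{n}\subset\Mat_r$ be the space of strictly upper triangular matrices, and put
$$
\mathfrak{p}=\{(a_{ij})\in\Mat_r\mid a_{ij}=0\text{ whenever }i\geqslant3\text{ and }i\geqslant j\}.
$$
Thus $\mathfrak{p}$ is obtained from $\mathfrak{n}$ by allowing an arbitrary upper left $2\times2$ block. It is closed under multiplication and has codimension $\frac12r(r+1)-3$. Write $[a]$ for the upper left $2\times2$ block of a matrix $a$. The set
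$$
P=\{p\in1+\mathfrak{p}\mid\det[p]=1\}
$$
is a closed subgroup of $\SL_r$ with Lie algebra $\mathfrak{p}\cap\mathfrak{sl}_r$. It is an extension of $\SL_2$ by a unipotent group, so all its torsors over extensions of $\Bbbk$ are trivial.

Consider the morphism $\pi\colon Y\to\GL_r/P$ given by $y\mapsto L(y)P$. Let $T$ be the closure of its image, let $K=\Bbbk(T)$, and let $\Phi$ be the generic fiber of $Y\to T$. The scheme $\Phi$ is integral. The generic point of $T$ lifts to a matrix $g\in\GL_r(K)$. Put
$$
\Lambda=\{y\in E_K\mid g^{-1}L(y)\in1+\mathfrak{p}\},\qquad A(y)=[g^{-1}L(y)].
$$
Then $\Phi$ is the subscheme $\{\det A=1\}$ of $\Lambda$. The affine subspace $\Lambda$ is non-empty, so
$$
\dim\Lambda\geqslant\dim E-\tfrac12r(r+1)+3\geqslant3.
$$
Thus Lemma~\ref{lemma:quadric} applies to $\Phi$.

Let $T_0\subset T$ be a non-empty affine open subset. Then $\pi^{-1}(T_0)$ is affine, and $K[\Phi]$ is a localization of its coordinate ring. A locally nilpotent $K$-derivation of $K[\Phi]$ preserves this ring after multiplication by a suitable non-zero element of $\Bbbk[T_0]$. So it belongs to $\mathcal{D}$. This proves (1).

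\medskip

For (2), we apply the same construction to the conjugates $\mathfrak{n}_w$, $\mathfrak{p}_w$, $P_w$ by all permutation matrices $w$. Let $\pi_w$ and $[\,\cdot\,]_w$ be the corresponding morphisms and blocks. For $y\in Y$ put $L_y=L(y)^{-1}L$ and
$$
E_w(y)=L_y^{-1}(\mathfrak{p}_w),\qquad T_w(y)=L_y^{-1}(\mathfrak{p}_w\cap\mathfrak{sl}_r)=\ker d_y\pi_w.
$$
Consider the following conditions on the pair $(L,y)$:
\begin{itemize}
\item[(a)] $L_y(E)+\mathfrak{n}_w=\Mat_r$ for every $w$;
\item[(b)] the quadratic form $\det[L_y(\cdot)]_w$ has rank at least $3$ on $E_w(y)$ for every $w$;
\item[(c)] $\sum_wT_w(y)=\ker d_yD$.
\end{itemize}
Condition (a) is open. Where it holds, the spaces $E_w(y)$ and $T_w(y)$ form vector bundles, so (b) and (c) are open there as well.

The three conditions hold when $y=1$ and $L$ is the inclusion of a subspace $E\subset\Mat_r$ that contains the space $S$ of symmetric matrices. Indeed, (a) follows from $S\oplus\mathfrak{n}_w=\Mat_r$. Condition (b) holds because $E_w(1)$ contains all symmetric matrices supported on the block. The traceless ones among these span $S\cap\mathfrak{sl}_r$ as $w$ varies. Since $E=S\oplus(E\cap\mathfrak{n})$, we obtain (c).

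Hence, for a general $L$, the three conditions hold at the generic point $y$ of $Y$. Over $\Bbbk(Y)$ we have $L(y)=gp$ with $p\in P$. Moreover, $p\mathfrak{p}=\mathfrak{p}$ and $\det[pa]=\det[a]$ for $a\in\mathfrak{p}$. So the quadratic part of $\det A$ becomes the form in (b) for $w=1$. The same holds for every $w$. By Lemma~\ref{lemma:quadric}~(2), the space $\mathcal{D}$ contains all derivations tangent to the fibers of $\pi_w$. Now (2) follows from (c).
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:cylinder}}\label{subsection:proof-cylinder}

The next lemma is classical (see \cite{DM98}). We recall the proof because we need the computation again.

\begin{lemma}\label{lemma:existence}
If $\dim V\geqslant\frac12r(r+3)$, then every quadratic map $V\to W$ has an isotropic subspace of dimension $r$.
\end{lemma}

\begin{proof}
The morphism $\mathcal{I}_r\to\mathcal{Q}$ is proper, so it suffices to find one pair $(q,\Pi)$ with $\tau_\Pi$ surjective. Identify $W$ with $\Pi^*$, and hence $\Hom(\Pi,W)$ with the space of bilinear forms on $\Pi$. By \eqref{equation:split}, we can choose $q$ such that the image of $L_\Pi$ contains the space $S$ of symmetric forms.

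Let $\phi\colon\Pi\to S$ be a linear map with $\phi(e)(e,\cdot)=0$ for all $e$. The tensor $\phi(e_1)(e_2,e_3)$ is alternating in the first two arguments and symmetric in the last two, so it is zero. Thus the map $\Hom(\Pi,S)\to\Sym^2\Pi^*\otimes\Pi^*$ given by \eqref{equation:tau} is injective. The two spaces have the same dimension, so it is bijective.
\end{proof}

Suppose now that $n\geqslant\frac12r(r+1)-1$. Lemma~\ref{lemma:existence} gives an isotropic subspace $\Pi$ of dimension $r$. By Lemma~\ref{lemma:projection} and Proposition~\ref{proposition:determinant}~(1), some affine open subset of $U_\Pi$ has a non-zero locally nilpotent derivation. Remark~\ref{remark:extension} and Theorem~\ref{theorem:KPZ} then imply Theorem~\ref{theorem:cylinder}~(1).

For $n\geqslant r^2-1$, part (2) is contained in Theorem~\ref{theorem:flexible}~(1), whose proof does not use it. The remaining cases are covered by the following lemma.

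\begin{lemma}
If $\frac12r(r+1)\leqslant n+1\leqslant r^2$ and $q$ is general, then $\hX$ is generically flexible.
\end{lemma}

\begin{proof}
There is a dense open subset $\mathcal{I}^\circ\subset\mathcal{I}_r$ of pairs $(q,\Pi)$ with the following properties:
\begin{itemize}
\item $q$ is nonsingular;
\item $L_\Pi$ is injective and satisfies the conclusion of Proposition~\ref{proposition:determinant}~(2);
\item the map $L_\Pi\colon\hX\setminus\Pi\to\Hom(\Pi,W)$ is transversal to each locus of maps of constant rank.
\end{itemize}
The first property is clear since $\mathcal{I}_r\to\mathcal{Q}$ is surjective. For the other two, fix $\Pi$ and regard $L$ and $Q$ in \eqref{equation:split} as free parameters. The second property holds for a general $L$. The variety
$$
\{(L,Q,e,y)\mid y\ne0,\ L(y)e+Q(y)=0\}
$$
is an affine bundle over the space of triples $(L,e,y)$ with $y\ne0$. So it is smooth, and the map $L(y)$ is a submersion on it. The third property follows by generic smoothness.

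For a general $q$, the fiber of $\mathcal{I}^\circ\to\mathcal{Q}$ has at least two points. This is clear if $\dim\mathcal{I}_r>\dim\mathcal{Q}$. Otherwise, a general fiber of $\mathcal{I}_r\to\mathcal{Q}$ is finite, reduced, non-empty, and contained in $\mathcal{I}^\circ$. Its cardinality is the top Chern number of $(\Sym^2\mathcal{U}^*)^{\oplus r}$, where $\mathcal{U}$ is the tautological bundle on $\Gr(r,V)$. This number is even, because in terms of the Chern roots $t_i$ of $\mathcal{U}^*$ we have
$$
c_{\mathrm{top}}(\Sym^2\mathcal{U}^*)=2^rt_1\cdots t_r\prod_{i<j}(t_i+t_j).
$$

Let $\Pi\ne\Pi'$ be two points of this fiber. By Remark~\ref{remark:extension}, the $\Bbbk(\hX)$-span of the locally nilpotent derivations of $\Bbbk[\hX]$ contains the hyperplanes $\ker dD_\Pi$ and $\ker dD_{\Pi'}$. It remains to show that these hyperplanes are distinct.

Suppose that they coincide. The forms $d\log D_\Pi$ and $d\log D_{\Pi'}$ both take the value $r$ on the Euler vector field, so they are equal. Hence $D_\Pi$ and $D_{\Pi'}$ are proportional on $\hX$. Take $x\in\Pi'\setminus\Pi$. Since $L_{\Pi'}(x)=0$, the function $D_{\Pi'}$ vanishes at $x$ to order at least $r$. On the other hand, $L_\Pi(x)\ne0$, so its corank $c$ is less than $r$. By transversality, $D_\Pi$ is near $x$ the product of a unit and the determinant of a $c\times c$ matrix of independent local coordinates on $\hX$. So it vanishes at $x$ to order exactly $c$. This is a contradiction.
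\end{proof}

\section{Flexibility of the cones}

\subsection{Free subspaces}

To reach every point of the cone, we move the isotropic subspace. We first describe the tangent linear sections
$$
C_x=\hX\cap x^\perp.
$$

\begin{lemma}\label{lemma:tangent}
Let $q$ be nonsingular, let $n\geqslant2r+1$, and let $x\in\hX\setminus\{0\}$. Then $C_x$ is irreducible of dimension $n+1-r$ and spans $x^\perp$. For a general $e\in C_x$ we have $b(x,e^\perp)=W$.
\end{lemma}

\begin{proof}
A hyperplane $\{\ell=0\}$ is tangent to $X$ at only finitely many points (cf. \cite{FL81}). Indeed, at a point of tangency $[e]$ we have $\ell=\mu(e)\circ b(e,\cdot)$ for a unique non-zero $\mu(e)\in W^*$. This defines a nowhere vanishing section of $\mathcal{O}(-1)^{\oplus r}$ on the reduced tangency locus. That locus is projective, so it is finite.

If $b(x,e^\perp)\ne W$, then the hyperplane $\{\lambda\circ b(x,\cdot)=0\}$ is tangent to $X$ at $[e]$ for some $[\lambda]\in\mathbb{P}(W^*)$. So such points $[e]$ form a closed subset $\Sigma\subset X$ of dimension at most $r-1$.

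Every component of the scheme $X\cap\mathbb{P}(x^\perp)$ has dimension at least $n-r\geqslant r+1$. Outside $\Sigma$ this scheme is smooth of dimension $n-r$. Hence it is a complete intersection of $r$ quadrics in $\mathbb{P}(x^\perp)$ that is regular in codimension one. It is therefore normal and connected, and so it is integral. Its homogeneous ideal is generated by quadrics, so it lies in no hyperplane of $\mathbb{P}(x^\perp)$.
\end{proof}

\begin{definition}
An isotropic subspace $\Pi$ is free if
\begin{itemize}
\item the map $\tau_\Pi$ is surjective;
\item for every non-zero $e\in\Pi$, the map $\ker\tau_\Pi\to e^\perp/\Pi$, $\phi\mapsto\phi(e)$, is surjective.
\end{itemize}
\end{definition}

In other words, the normal bundle of $\mathbb{P}(\Pi)$ in $X$ has no first cohomology and is globally generated. Freeness depends only on the image of $L_\Pi$ in $\Hom(\Pi,W)$. It is an open condition on $\mathcal{I}_s$, since $\mathbb{P}(\Pi)$ is proper. For a fixed $q$, the free subspaces of dimension $s$ form a smooth variety.

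\begin{lemma}\label{lemma:moving}
Let $q$ be nonsingular, and let $n\geqslant2r+1$. Let $F$ be an irreducible component of the variety of free subspaces of dimension $s\geqslant r$.
\begin{enumerate}
\item For every open subset $F'\subset F$, the union of the sets $\Pi\setminus\{0\}$ with $\Pi\in F'$ is open in $\hX$.
\item For every $x\in\hX\setminus\{0\}$, the open subset
$$
F_x=\{\Pi\in F\mid L_\Pi(x)\colon\Pi\to W\text{ is surjective}\}
$$
is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
By freeness, the map $\{(\Pi,e)\mid\Pi\in F,\ 0\ne e\in\Pi\}\to\hX\setminus\{0\}$ is a submersion. This gives (1).

Let $F'\subset F$ be the open subset where $L_\Pi(x)$ has maximal rank, and suppose that this rank is less than $r$. Then $\ker L_\Pi(x)=\Pi\cap C_x$ is non-zero for $\Pi\in F'$. So the open set in (1) meets $C_x$. By Lemma~\ref{lemma:tangent}, we can choose $\Pi\in F'$ and a non-zero $e\in\ker L_\Pi(x)$ with $b(x,e^\perp)=W$.

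Apply Remark~\ref{remark:rank} to the family of maps $L_\Pi(x)$ over $F$. It shows that $b(x,v)\in\operatorname{im}L_\Pi(x)$ whenever $v\in V$ represents $\phi(e)$ for some $\phi\in\ker\tau_\Pi$. By freeness, every $v\in e^\perp$ arises in this way. Hence $L_\Pi(x)$ is surjective, which is a contradiction.
\end{proof}

We have two sources of free subspaces. The first uses the familiar passage from a variety to its variety of lines through a general point.

\begin{lemma}\label{lemma:free-all}
If $q$ is nonsingular and $n\geqslant r^2-1$, then there is an isotropic subspace $\Pi$ of dimension $r$ such that $L_\Pi\colon V/\Pi\to\Hom(\Pi,W)$ is surjective. Such a subspace is free.
\end{lemma}

\begin{proof}
Let $q$ be any nonsingular quadratic map on a space $V$ of dimension at least $r+1$, and let $x$ be a general point of $\hX$. We claim that the induced map on $V_1=x^\perp/\Bbbk x$ is nonsingular.

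A non-zero isotropic vector of $V_1$ lifts to a vector $y$ such that $\ell=\mathbb{P}\langle x,y\rangle$ is a line on $X$. Its normal bundle $N$ fits into an exact sequence
$$
0\to N\to\big(V/\langle x,y\rangle\big)\otimes\mathcal{O}_\ell(1)\to W\otimes\mathcal{O}_\ell(2)\to0.
$$
In characteristic zero, every line through a general point of $X$ has globally generated normal bundle (\cite[II.3.10--3.11]{Ko96}). Hence $H^1(N(-1))=0$, and the map $(b(x,\cdot),b(y,\cdot))\colon V\to W\oplus W$ is surjective. In particular, $b(y,x^\perp)=W$. This proves the claim.

We have $\dim V_1=\dim V-r-1$. In our case $\dim V\geqslant r(r+1)$, so the step can be performed $r$ times. It yields an isotropic subspace $\Pi=\langle x_1,\ldots,x_r\rangle$ such that $x_1^\perp\cap\ldots\cap x_r^\perp$ has codimension $r^2$ in $V$. This means that $L_\Pi$ is surjective.

The surjectivity of $L_\Pi$ implies that of $\tau_\Pi$. Let $0\ne e\in\Pi$ and $v\in e^\perp/\Pi$. Since $L_\Pi(v)e=0$, there is an alternating map $\omega\colon\Pi\times\Pi\to W$ with $\omega(e,\cdot)=L_\Pi(v)$. Lift the map $a\mapsto\omega(a,\cdot)$ through $L_\Pi$ to a linear map $\phi\colon\Pi\to V/\Pi$ with $\phi(e)=v$. Then $\phi\in\ker\tau_\Pi$. So $\Pi$ is free.
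\end{proof}

\begin{lemma}\label{lemma:free-general}
If $n\geqslant\frac12r(r+7)$, then a general $q$ has a free subspace of dimension $r+1$.
\end{lemma}

\begin{proof}
Put $s=r+1$. The free pairs form an open subset of $\mathcal{I}_s$ that is smooth over $\mathcal{Q}$, so it is enough to find one of them.

Let $\Pi$ have dimension $s$, and let $S$ be the space of symmetric bilinear forms on $\Pi$. Since $\dim\Gr(2,\Pi)=2s-4$, there is a $(2s-3)$-dimensional space $R$ of alternating forms on $\Pi$ with no common isotropic plane. Then, for every $e\ne0$, the linear forms $M(e,\cdot)$ with $M\in R$ fill the annihilator $\operatorname{Ann}(e)\subset\Pi^*$. Put $\mathcal{L}=S\oplus R\subset\Hom(\Pi,\Pi^*)$.

We first check the two conditions of freeness for $\mathcal{L}$, with $\Pi^*$ in place of $W$. The first one follows from the computation in Lemma~\ref{lemma:existence}. For $\ell\in\Pi^*$ and $M\in R$, define $\phi_{\ell,M}\colon\Pi\to\mathcal{L}$ by
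$$
\phi_{\ell,M}(a)(u,v)=\ell(a)M(u,v)-\ell(u)M(a,v)-M(a,u)\ell(v).
$$
Then $\phi_{\ell,M}(a)(a,\cdot)=0$ for all $a$, so $\phi_{\ell,M}$ lies in the kernel of \eqref{equation:tau}.

Let $e\ne0$, and let $G\in\mathcal{L}$ satisfy $G(e,\cdot)=0$. Let $M$ be the alternating part of $G$, and choose $\ell$ with $\ell(e)=1$. Then $G-\phi_{\ell,M}(e)$ is symmetric and has $e$ in its kernel, so it lies in $\Sym^2\operatorname{Ann}(e)$. By the choice of $R$, this space is spanned by the forms $\phi_{\ell',M'}(e)$ with $\ell'\in\operatorname{Ann}(e)$ and $M'\in R$. This proves the second condition.

Now identify $W$ with $\Pi^*/\Bbbk w$ for some $w\ne0$. The first condition persists. For the second, let $G\in\mathcal{L}$ satisfy $G(e,\cdot)=cw$ with $c\in\Bbbk$. Choose a quadratic form $g$ on $\Pi$ with $g(e)=c$, and a linear map $\phi\colon\Pi\to\mathcal{L}$ with $\phi(a)(a,\cdot)=g(a)w$ for all $a$. Then $\phi$ lies in the kernel of \eqref{equation:tau} for $W$, and the previous paragraph applies to $G-\phi(e)$.

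Finally,
$$
\dim\mathcal{L}=\tfrac12s(s+1)+2s-3=\tfrac12r(r+7)\leqslant n=\dim V/\Pi.
$$
By \eqref{equation:split}, there is a map $q$ for which the image of $L_\Pi$ is the image of $\mathcal{L}$ in $\Hom(\Pi,W)$. For this $q$ the subspace $\Pi$ is free.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:flexible}}\label{subsection:proof-flexible}

Since $r\geqslant3$, each of the three bounds in the theorem implies that $n\geqslant2r+1$. The first part follows the strategy of covering a variety by suitable affine charts, which was used in \cite{Pe13}, \cite{MPS}, and \cite{ST}.

\begin{proof}[Proof of Theorem~\ref{theorem:flexible}~(1) and Corollary~\ref{corollary:cells}]
Let $F$ be the component that contains a subspace given by Lemma~\ref{lemma:free-all}. Let $F^\circ\subset F$ be the dense open subset where $L_\Pi$ is surjective. For $\Pi\in F^\circ$, Lemma~\ref{lemma:projection} gives
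\begin{equation}\label{equation:chart}
U_\Pi\cong\GL_r\times\mathbb{A}^{n+1-r^2},
\end{equation}
and $D_\Pi$ becomes the determinant of the first factor. Elementary row operations and translations of the second factor are $\Ga$-actions on $U_\Pi$. Together they act transitively on each level set $\{D_\Pi=c\}$ with $c\ne0$. By Remark~\ref{remark:extension}, each such level set lies in one orbit of $\SAut(\hX)$. It is a closed irreducible hypersurface in $\hX$.

Let $x\in\hX\setminus\{0\}$, and suppose that its orbit $O$ is not open. By Theorem~\ref{theorem:AFKKZ}, we have $O=\{D_\Pi=D_\Pi(x)\}$ for every $\Pi\in F^\circ\cap F_x$. This set of subspaces is non-empty by Lemma~\ref{lemma:moving}. Hence $U_\Pi=\Bbbk^*\cdot O$ for all these subspaces. In particular, $\Bbbk^*\cdot O$ misses some non-zero point $x'\in\hX$. By Lemma~\ref{lemma:moving} again, there is a subspace $\Pi\in F^\circ\cap F_x\cap F_{x'}$. Then $x'\in U_\Pi$, which is a contradiction. Thus every point of $\hX\setminus\{0\}$ has an open orbit, and $\hX$ is flexible.

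For the corollary, take $\Pi\in F^\circ\cap F_x$ and choose bases in which $L_\Pi(x)=1$. Consider the open subset of $X$ where all leading principal minors of $L_\Pi$ are non-zero. It contains $[x]$. Normalize the upper left entry of $L_\Pi$ to be $1$. By \eqref{equation:chart} and the Gauss decomposition, this subset is isomorphic to $\mathbb{A}^{n-r+1}\times\mathbb{G}_m^{r-1}$.
\end{proof}

The remaining two parts use actions whose orbits are lines. Let $\Pi$ be an isotropic subspace of dimension $r+1$. Let $\kappa_\Pi(x)\in\Pi$ be the vector of signed maximal minors of the $r\times(r+1)$ matrix $L_\Pi(x)$. Then $b(x,\kappa_\Pi(x))=0$, and $\kappa_\Pi(x)$ depends only on $x$ modulo $\Pi$. Hence
\begin{equation}\label{equation:lines}
(t,x)\mapsto x+t\,\kappa_\Pi(x)
\end{equation}
is a $\Ga$-action on $\hX$. If $L_\Pi(x)$ is surjective, then the tangent line to the orbit of $x$ is $\ker L_\Pi(x)=\Pi\cap C_x$.

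\begin{proof}[Proof of Theorem~\ref{theorem:flexible}~(2)]
By Lemma~\ref{lemma:free-general}, the variety of free subspaces of dimension $r+1$ has a non-empty component $F$. Let $x\in\hX\setminus\{0\}$. By Lemma~\ref{lemma:moving}, the lines $\Pi\cap C_x$ with $\Pi\in F_x$ cover a non-empty open subset of $C_x$. They span $x^\perp$ by Lemma~\ref{lemma:tangent}. Each of them is tangent to an orbit of an action \eqref{equation:lines}, so $x$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:flexible}~(3)]
For every non-zero $e\in\hX$, the space $e^\perp/\Bbbk e$ has dimension $n\geqslant\frac12r(r+3)$. By Lemma~\ref{lemma:existence}, it has an isotropic subspace of dimension $r$. So the isotropic subspaces of dimension $r+1$ cover $\hX$. Choose an irreducible projective family $F$ of such subspaces that covers $\hX$. Put
$$
J=\{([e],[x])\in X\times X\mid b(x,e)=0\},
$$
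$$
\widetilde{J}=\{(\Pi,[e],[x])\in F\times J\mid e\in\Pi\}.
$$
The varieties $J$ and $\widetilde{J}$ are projective over $X$ and over a $\mathbb{P}^r$-bundle on $F$, respectively, with fibers $\mathbb{P}(C_e)$. By Lemma~\ref{lemma:tangent}, these fibers are irreducible of constant dimension. Hence $J$ and $\widetilde{J}$ are irreducible. The projection $\widetilde{J}\to J$ is surjective.

Consider the open subset of $\widetilde{J}$ where $L_\Pi(x)$ is surjective. It is non-empty. Indeed, Lemma~\ref{lemma:projection}, applied to a hyperplane in $\Pi$, gives a point $x\in\hX$ with $L_\Pi(x)$ surjective, and we can take $e\in\ker L_\Pi(x)$. The image of this subset therefore contains a dense open subset of $J$. So, for a general $x$, the tangent lines to the orbits of the actions \eqref{equation:lines} cover a dense subset of $C_x$. By Lemma~\ref{lemma:tangent}, the point $x$ is flexible.
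\end{proof}

\end{document}
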